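\documentclass[12pt,a4paper]{article}
\usepackage[intlimits]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage{cite}

\def\lra{\longrightarrow}
\def\ind{\operatorname{ind}}
\def\Td{\operatorname{Td}}
\def\td{\operatorname{Todd}}
\def\im{\operatorname{Im}}
\def\tr{\operatorname{tr}}
\def\Mat{\operatorname{Mat}}
\def\End{\operatorname{End}}
\def\Ch{\operatorname{Ch}}
\def\ch{\operatorname{ch}}
\def\diag{\operatorname{diag}}
\def\bs{\boldsymbol{\sigma}}
\def\bD{\mathbf{D}}
\def\bB{\mathbf{B}}
\def\oR{\overline{R}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\Sph{\mathbb{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\numberwithin{equation}{section}

\title{A short proof of the index formula\\
for elliptic operators associated\\ with a diffeomorphism}
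\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the Savin--Sternin index formula for elliptic
operators associated with an arbitrary diffeomorphism of a closed manifold.
We let the diffeomorphism also translate the suspension variable by a small
step $h$. The projection representing the symbol remains a projection, and for
$h=1/m$ it defines an ordinary vector bundle over the mapping torus. The
Atiyah--Singer theorem applies to this bundle, and the formula follows as
$m\to\infty$. We obtain both its Haefliger and its cyclic cohomology form.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Fix a closed smooth manifold $M$ of dimension $n\ge1$ and a diffeomorphism $g$
of $M$. This paper is concerned with finite sums
\begin{equation}\label{eq-D}
 D=\sum_k D_kT^k:C^\infty(M,\CC^N)\lra C^\infty(M,\CC^N),
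 \qquad Tu=u\circ g,
\end{equation}
whose coefficients $D_k$ are pseudodifferential operators ($\psi$DOs) of order
zero. Savin and Sternin \cite{SS} proved, with no assumptions on $M$ or $g$,
that the index of an elliptic operator of this kind is
\begin{equation}\label{eq-main}
 \ind D=\int_{S^*M\times\Sph^1}\ch_{\psi(T^*_\CC M)}[\sigma(D)]
 =(2\pi i)^{-n}\langle[\sigma(D)],\td(T^*_\CC M)\rangle .
\end{equation}
The middle term is the integral of a twisted Chern character in Haefliger
cohomology. The last term is a pairing between $K$-theory and periodic cyclic
cohomology of the algebra $C^\infty(S^*M\times\Sph^1)\rtimes\ZZ$. Our purpose
is to give a short proof of \eqref{eq-main} in the same generality.

Several approaches to this index problem are known. The proof in \cite{SS} is a
chain of reductions. The operator is deformed to a special two-term operator,
which is replaced by a nonlocal boundary value problem on a cylinder; both steps
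rest on earlier papers. The boundary value problem is then deformed until it
closes up to an operator on the mapping torus of $g$, and finally the two
topological indices are compared. For isometries there are the book \cite{NSS}
and the uniformization method of Savin, Schrohe and Sternin \cite{SSS1,SSS2},
which uses operator-valued symbols in a Hilbert bundle. Perrot and Rodsphon
\cite{PR} compute the contribution of the unit element for an arbitrary discrete
group by means of residues, excision and an algebraic JLO formula. Another route
combines the equivariant algebraic index theorem \cite{GKN} with a calculus of
semiclassical Fourier integral operators \cite{SaSc}. The groups $\ZZ\times F$
with $F$ finite are treated in \cite{AbSa}. The last four papers reach beyond
the group $\ZZ$, which we do not attempt.

Our argument starts from the following observation. The essential part of the
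projection defining $[\sigma(D)]$ is
$$
 \bs R(t)\bs^{-1},\qquad \bs=\diag(\sigma(D),1),
$$
where $R(t)$ is a numerical projection depending on a real variable $t$. This
expression is still a projection if the shift is allowed to move $t$ to $t+h$,
and its Chern number $c(h)$ is visibly continuous in $h$. For $h=0$ this number
is the integral in \eqref{eq-main}. For $h=1/m$ it is a characteristic number of
ordinary vector bundles over the mapping torus. If $\ind D=0$, then the same
expression with operators in place of symbols produces an \emph{invertible}
family of $\psi$DOs, and the Atiyah--Singer theorem gives $c(1/m)=0$. The
general case follows by taking the direct sum with a $\psi$DO of the opposite
index.

Thus no normal form of the operator, boundary value problem or new operator
calculus is needed. The analysis consists of one lemma on loops of Fredholm
operators and one Neumann series. We take the definitions from \cite{SS}, but
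none of its results. Apart from textbook facts, we quote the Atiyah--Singer
theorem for operators and families \cite{AS3,AS4} and, for the second equality
in \eqref{eq-main} only, the construction of Gorokhovsky \cite{Gor} by which the
cyclic Todd class is defined.

Some of the ingredients have a history. The use of the mapping torus comes from
\cite{SS} and, before that, from \cite{APS}. The shift $(x,t)\mapsto(g(x),t+h)$
with variable step appears in \cite{SSS1}, the work closest to ours in method;
there $g$ is an isometry, and the shift is used to deform the external product
of $D$ with $\partial_t+t$. Deforming an action to the trivial one is also a
familiar device in connection with Connes' Thom isomorphism \cite{Con,ENN}.
Comparing a cut-off projection with its conjugate is a form of the boundary map
of Pimsner and Voiculescu \cite{PV}, and our passage to the torus is a finite
rank version of the usual Morita equivalence for a free proper action
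\cite{Rie}. What we add is to deform the projection itself, so that one explicit
formula serves both the analytic and the topological side.

The paper is arranged as follows. Section~\ref{s1} recalls ellipticity and
contains the lemma on operators of index zero. Section~\ref{s2} defines the
topological index, and Section~\ref{s3} states the index theorem. The proof
occupies Sections~\ref{s4} and~\ref{s5}. The cyclic form of the theorem is
derived in Section~\ref{s6}, and Section~\ref{s7} contains two remarks.

\section{Ellipticity and operators of index zero}\label{s1}

Put $X=S^*M$. The codifferential of $g$ acts on $X$, and we denote this action
by $g$ as well. Being symplectic on $T^*M$, it preserves the standard
orientation of $X$.

All crossed products below are algebraic. Their elements are finite formal sums
$a=\sum a_kT^k$, multiplied by the rule
$(a_kT^k)(b_lT^l)=a_k(T^kb_lT^{-k})T^{k+l}$. We regard \eqref{eq-D} as such a
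sum. Taking principal symbols of the coefficients is an algebra homomorphism
$$
 D\longmapsto\sigma(D)=\sum_k\sigma(D_k)T^k\in
 C^\infty(X,\Mat_N(\CC))\rtimes\ZZ .
$$

\begin{definition}
The operator $D$ is called \emph{elliptic} if $\sigma(D)$ is invertible in this
crossed product.
\end{definition}

For $|z|=1$ consider the bounded operator
$$
 D(z)=\sum_kz^kD_kT^k\quad\text{in}\quad H=L^2(M,\CC^N).
$$
The mapping $D\mapsto D(z)$ is multiplicative and takes elements with zero
symbol to operators of order $-1$ in the Sobolev scale. Hence, if $D$ is
elliptic and $\sigma(B)=\sigma(D)^{-1}$, then $B(z)$ inverts $D(z)$ modulo such
operators. So $D(z)$ is Fredholm in every Sobolev space, and its kernel and
cokernel do not depend on the space. By continuity its index does not depend on
$z$. This number is $\ind D$.

\begin{lemma}\label{l-inv}
Let $D$ be elliptic with $\ind D=0$. Without changing $\sigma(D)$, one can
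modify $D$ so that $D(z)$ is invertible in $H$ for all $|z|=1$. Then for every
$\varepsilon>0$ there is an operator $B$ of the form \eqref{eq-D} such that
$$
 \sigma(B)=\sigma(D)^{-1},\qquad
 \|B(z)-D(z)^{-1}\|\le\varepsilon\quad\text{for }|z|=1 .
$$
\end{lemma}

\begin{proof}
1. We use the standard construction of the index bundle. By compactness of the
circle, there is a finite-dimensional subspace $V\subset H$ such that
$D(z):H\to H/V$ is onto for all $z$. The kernels $K_z$ of these surjections form
a vector bundle of rank $\dim V+\ind D=\dim V$. A complex vector bundle over the
circle is trivial, so there is a continuous family of isomorphisms $K_z\to V$.
Let $L(z)$ be equal to this isomorphism on $K_z$ and to $D(z)$ on $K_z^\perp$.
Since $D(z)$ maps $K_z^\perp$ isomorphically onto a complement of $V$, the
operator $L(z)$ is invertible. The difference $L(z)-D(z)$ is norm continuous and
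has finite rank.

2. By Fej\'er's theorem, a continuous function on the circle with values in
compact operators is a uniform limit of finite sums $\sum z^kF_k$ with compact
$F_k$. The $F_k$ may be taken smoothing. Such a sum is equal to $F(z)$ for the
element $F=\sum(F_kT^{-k})T^k$, whose symbol is zero. Approximating $L(z)-D(z)$
in this way and adding $F$ to $D$, we get the first statement. For the second,
take any $B'$ with symbol $\sigma(D)^{-1}$ and approximate the compact-valued
function $D(z)^{-1}-B'(z)=D(z)^{-1}(1-D(z)B'(z))$.
\end{proof}

\section{The topological index}\label{s2}

This section recalls from \cite{SS} the objects in the middle term of
\eqref{eq-main}. The word ``projection'' always means an idempotent.

\paragraph{Twisted Chern character.}
Let $Z$ be an oriented manifold of dimension $2n$ with an orientation-preserving
diffeomorphism $g$. Let $E$ be a \emph{$g$-bundle}, that is, a vector bundle
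over $Z$ with a lift of $g$, so that the shift $T$ acts on $E$-valued forms. On
the algebra $\Lambda(Z,\End E)\rtimes\ZZ$ of noncommutative forms, and on
matrices over it, put
$$
 \tau\Bigl(\sum a_kT^k\Bigr)=\tr a_0\in\Lambda(Z).
$$
Choose a connection $\nabla$ in $E$, not necessarily invariant, and let
$\theta=\nabla^2$. Products involving $\nabla$ are computed in the crossed
product of the algebra of differential operators by $\ZZ$. Since
$\nabla-T^k\nabla T^{-k}$ is a $1$-form, the graded commutator
$\delta a=[\nabla,a]$ is a noncommutative form whenever $a$ is.

A matrix projection $p=\sum p_kT^k$ over $C^\infty(Z)\rtimes\ZZ$ is identified
with $\sum(p_k\otimes1_E)T^k$. Its curvature and its Chern form twisted by $E$
are
\begin{equation}\label{eq-ch}
 (p\nabla p)^2=p\theta p+p(\delta p)^2,\qquad
 \ch_Ep=\tau\left(p\exp\Bigl(-\frac{(p\nabla p)^2}{2\pi i}\Bigr)\right).
\end{equation}
Modulo exact forms and the range of $1-g^*$, this is the Haefliger cohomology
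class $\ch_E[p]$ of \cite{SS}. We only need its integral
\begin{equation}\label{eq-top}
 \int_Z\ch_Ep=\kappa\int_Z\tau\bigl((p\nabla p)^{2n}\bigr),\qquad
 \kappa=\frac{(-1)^n}{(2\pi i)^n\,n!}.
\end{equation}
For closed $Z$ this number is independent of $\nabla$ and depends only on the
class of $p$ in $K_0$; see Proposition~\ref{p-pair}. Until then we work with one
explicit projection and do not use this fact.

\paragraph{The projection of an elliptic symbol.}
Let $\Sph^1=\RR/\ZZ$, with coordinate $t$ and with the trivial action of $g$.
Choose a smooth nondecreasing function $\varphi(t)$ on $[0,1]$ equal to $0$ on
$[0,1/5]$, to $\pi/2$ on $[2/5,3/5]$, and to $2\pi$ on $[4/5,1]$. Then
$$
 R(t)=\begin{pmatrix}
 1_N\cos^2\varphi&1_N\cos\varphi\sin\varphi\\
 1_N\cos\varphi\sin\varphi&1_N\sin^2\varphi
 \end{pmatrix}
$$
extends to a smooth $1$-periodic family of orthogonal projections. On each of
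the three intervals it equals $\diag(1_N,0)$ or $\diag(0,1_N)$, and so commutes
with block diagonal matrices. For an elliptic $D$ put
\begin{equation}\label{eq-P}
 \bs=\diag(\sigma(D),1_N),\qquad
 \mathcal P=\begin{cases}
 \bs R(t)\bs^{-1},&0\le t\le1/2,\\
 R(t),&1/2\le t\le1 .
 \end{cases}
\end{equation}
This is the projection of \cite[Sec.~2.3]{SS}, smoothed by the change of
parameter $\varphi=\varphi(t)$. By definition,
$[\sigma(D)]=[\mathcal P]\in K_0(C^\infty(X\times\Sph^1)\rtimes\ZZ)$.

\paragraph{The twisting bundle.}
The Todd class of a complex bundle $F$ of rank $n$ with Chern roots $u_j$ is
$$
 \Td F=\prod_j\frac{u_j}{1-e^{-u_j}}=\prod_j\frac{(1+y_j)\ln(1+y_j)}{y_j},
 \qquad y_j=e^{u_j}-1 .
$$
Drop the terms of degree greater than $n$ in the $y_j$. What remains is a
symmetric polynomial in the $e^{u_j}$, hence a rational polynomial in the
classes $\ch\Lambda^kF$. The same polynomial in the bundles $\Lambda^kF$ is
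denoted by $\psi(F)$. Over manifolds of dimension at most $2n$ we have
\begin{equation}\label{eq-psi}
 \ch\psi(F)=\Td F .
\end{equation}
Thus $\psi(T^*_\CC M)$, where $T^*_\CC M=T^*M\otimes\CC$, is a rational linear
combination of $g$-bundles. Expressions depending on $E$ are extended to such
combinations by linearity. The place of truncation is immaterial, provided that
\eqref{eq-psi} holds over $M$ and its mapping torus. Pull-backs of bundles are
not shown in the notation.

\section{Index theorem}\label{s3}

We first state the classical result that will be used. Let $W\to\Theta$ be a
smooth bundle with closed fibers over a closed oriented manifold. Denote by
$T^*_vW$ the cotangent bundle along the fibers and by $Y$ its sphere bundle.
Consider a smooth family $A$ of elliptic $\psi$DOs of order zero on the fibers,
acting in a vector bundle over $W$. Its symbol is an automorphism of this bundle
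lifted to $Y$, and has an odd Chern character $\ch\sigma(A)\in H^{odd}(Y)$. The
Atiyah--Singer theorem \cite[Theorem~2.12]{AS3}, \cite[Theorem~5.1]{AS4} gives
\begin{equation}\label{eq-AS}
 \int_\Theta\ch(\ind A)=\pm\int_Y\ch\sigma(A)\,\Td(T^*_vW\otimes\CC),
\end{equation}
where the sign depends only on dimensions and orientation conventions. (The
theorem is usually written as an integral over $T^*_vW$. The difference class of
the symbol is the coboundary of its class in $K^1(Y)$, so Stokes' formula gives
\eqref{eq-AS}.)

Suppose that $\Theta$ is a point and $A=C$ is an elliptic matrix $\psi$DO on
$M$. Then $\im\mathcal P$ is the bundle over $X\times\Sph^1$ obtained by
clutching with $\sigma(C)$, and \eqref{eq-AS} becomes
\begin{equation}\label{eq-AS1}
 \ind C=\int_{X\times\Sph^1}\ch(\im\mathcal P)\,\Td(T^*_\CC M).
\end{equation}
Of the product orientation of $X\times\Sph^1$ and its opposite we choose, as is
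implicit in \cite{SS}, the one for which \eqref{eq-AS1} holds with the plus
sign. We orient $X\times\RR$ accordingly. No other sign will matter.

\begin{theorem}[Savin--Sternin]\label{th-main}
For every elliptic operator \eqref{eq-D},
\begin{equation}\label{eq-th}
 \ind D=\int_{X\times\Sph^1}\ch_{\psi(T^*_\CC M)}[\sigma(D)] .
\end{equation}
\end{theorem}

We compute the right-hand side using the projection $\mathcal P$ and connections
lifted from $X$. The proof has two parts.
\begin{enumerate}
\item In Sec.~\ref{s4} the right-hand side is written as $\lim c(1/m)$, where
$c(1/m)$ is a characteristic number on the mapping torus.
\item In Sec.~\ref{s5} we show that $c(1/m)=\ind D$ for all large $m$.
\end{enumerate}

\section{Reduction of the topological index to the mapping torus}\label{s4}

\subsection{Deformation of the projection}

For $h\ge0$ consider the diffeomorphism
$$
 g_h(x,t)=(g(x),t+h)
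$$
of the cylinders $M\times\RR$ and $X\times\RR$, and let $T_h$ be the
corresponding shift. On sums with coefficients independent of $t$, the
substitution of $T_h$ for $T$ is an algebra homomorphism. We apply it to such
sums, for instance to $\bs$ and $\bs^{-1}$, without changing their names.

Let $\oR(t)$ coincide with $R(t)$ on $[0,1/2]$ and be constant on each side of
this interval. Define the projection
\begin{equation}\label{eq-ph}
 p_h=\bs\oR\bs^{-1}=\oR+r_h,\qquad r_h=[\bs,\oR]\,\bs^{-1}.
\end{equation}
It depends on $h$ because $T_h\oR(t)=\oR(t+h)T_h$.

In the next definition the coefficients may be symbols, forms or differential
operators on $X\times\RR$, or $\psi$DOs on $M$ depending smoothly on $t$.

\begin{definition}
An element $a=\sum a_k(t)T_h^k$ is \emph{localized} if there is a compact set
$J\subset(0,1/2)$ such that $a_k(t)=0$ unless both $t$ and $t+kh$ lie in $J$.
\end{definition}

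Localized elements form an algebra. It is stable under left and right
multiplication by coefficients, in particular by $\oR$ and $\nabla$.

\begin{lemma}\label{l-loc}
Let the coefficients of $a$ and $b$ be independent of $t$, and let those of $a$
be block diagonal. Then $[a,\oR]\,b$ is localized for all small $h\ge0$. In
particular, so is $r_h$.
\end{lemma}

\begin{proof}
Let the exponents of $T_h$ in $a$ and $b$ be at most $d$ in absolute value. The
coefficient of $T_h^k$ in $[a,\oR]$ is $a_k\oR(t+kh)-\oR(t)a_k$. It vanishes if
$t$ and $t+kh$ are both $\le1/5$ or both $\ge2/5$. So the coefficients of
$[a,\oR]\,b$ vanish outside $[1/5-dh,2/5+dh]$, and its exponents are at most
$2d$ in absolute value. If $30dh<1$, we can take $J=[1/5-3dh,2/5+3dh]$.
\end{proof}

From now on $h$ is small. Let $E$ be a $g$-bundle over $X$ with a connection
$\nabla$; lift both to $X\times\RR$. Since $\oR$ depends only on $t$ and
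$\dim X=2n-1$, formula \eqref{eq-ch} gives
\begin{equation}\label{eq-zero}
 (\oR\nabla\oR)^{2n}=\oR\,\theta^n=0 .
\end{equation}
Therefore the noncommutative form
\begin{equation}\label{eq-om}
 \omega_h=(p_h\nabla p_h)^{2n}=(p_h\nabla p_h)^{2n}-(\oR\nabla\oR)^{2n}
\end{equation}
is a sum of words in $\oR$, $\nabla$ and $r_h$, each containing $r_h$. Hence it
is localized, and we can put
$$
 c_E(h)=\kappa\int_{X\times\RR}\tau(\omega_h).
$$

\begin{proposition}\label{p-cont}
The function $c_E(h)$ is continuous, and
$c_E(0)=\int_{X\times\Sph^1}\ch_E\mathcal P$.
\end{proposition}

\begin{proof}
By \eqref{eq-ch} and the Leibniz rule, $\omega_h$ is a fixed polynomial in
$\bs^{\pm1}$, $\delta(\bs^{\pm1})$, $\theta$, $\oR$ and $d\oR$. The
coefficients of these elements do not depend on $h$. When all shifts are moved
to the right, $h$ enters the coefficients of $\omega_h$ only through finitely
many translates $\oR(t+kh)$ and $d\oR(t+kh)$. So $\tau(\omega_h)$ is continuous
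in $h$, and it is supported in the compact set $X\times[0,1/2]$.

For $h=0$ we have $p_h=\mathcal P$ over $[0,1/2]$. Over $[1/2,1]$ we have
$\mathcal P=R$, and the integrand in \eqref{eq-top} vanishes as in
\eqref{eq-zero}.
\end{proof}

\subsection{A vector bundle over the torus}

Now let $h=1/m$, where $m$ is a large integer. The quotient
$W=(M\times\RR)/g_h$ is the mapping torus of $g$. It is fibered over the circle
$\RR/h\ZZ$, and the sphere bundle of $T^*_vW$ is $Y=(X\times\RR)/g_h$. A
$g$-bundle $E$ over $X$ descends to a bundle $E_Y$ over $Y$. In particular,
$T^*_\CC M$ descends to $T^*_vW\otimes\CC$.

Let $\mathcal L$ be the direct image of the trivial bundle $\CC^{2N}$ under the
$m$-fold covering $(M\times\RR)/g_h^m\to W$. Its rank is $2Nm$, and its sections
are the $T_h^m$-invariant functions $u:M\times\RR\to\CC^{2N}$. Likewise, forms
on $Y$ with values in $\mathcal L\otimes E_Y$ are the $T^m_h$-invariant forms
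$u$ on $X\times\RR$ with values in $\CC^{2N}\otimes E$. Near the fundamental
domain $0\le t\le h$ we use the fiber coordinates
$$
 u_j=T_h^ju,\qquad 0\le j<m .
$$
Note that $T_h^m$ translates $t$ by $1$. So the periodic function $R$ defines a
projection in $\mathcal L$. A localized element $a$ acts on $T_h^m$-invariant
sections by the rule
$$
 a^\flat u=\sum_{i\in\ZZ}T_h^{im}(au).
$$
The terms have disjoint supports, because $au$ is supported in $0<t<1/2$.

\begin{lemma}\label{l-flat}
Let $a$ and $b$ be localized.
\begin{enumerate}
\item[{\rm(a)}] We have $(ab)^\flat=a^\flat b^\flat$. If a $T_h^m$-invariant
differential operator $\Gamma'$ agrees over $0<t<1/2$ with a differential
operator $\Gamma$, then $\Gamma'a^\flat=(\Gamma a)^\flat$ and
$a^\flat\Gamma'=(a\Gamma)^\flat$.
\item[{\rm(b)}] If the coefficients of $a$ are $\psi$DOs, then $a^\flat$ is a
smooth family of $\psi$DOs in $\mathcal L$ along the fibers of $W$, with symbol
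$\sigma(a)^\flat$.
\item[{\rm(c)}] If the coefficients of $a$ are forms, then $a^\flat$ is a form
on $Y$ with values in $\End(\mathcal L\otimes E_Y)$, and
$\int_Y\tr a^\flat=\int_{X\times\RR}\tau(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The section $au$ depends only on the restriction of $u$ to the strip $0<t<1/2$,
and $a^\flat u=au$ in this strip. This gives (a).

For $t$ near $[0,h]$ and $0\le j<m$ we have $(a^\flat u)_j=T_h^j(au)$. Hence
$a^\flat$ is the matrix
\begin{equation}\label{eq-mat}
 (a^\flat)_{jl}=T_h^j\,a_{l-j}\,T_h^{-j},\qquad0\le j,l<m;
\end{equation}
other values of $l$ do not occur, since for them $t+lh\notin J$. The conjugate
of a $\psi$DO by a diffeomorphism is a $\psi$DO with the pulled-back symbol, so
(b) follows. In case (c) the entries are forms, and
$\tr a^\flat=\sum_{j=0}^{m-1}(g_h^j)^*\tr a_0$. The integral of this sum over
$X\times[0,h]$ equals the integral of $\tr a_0$ over $X\times[0,1]$.
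\end{proof}

Consider the endomorphism
$$
 q=R+r_h^\flat
$$
of the bundle $\mathcal L$ over $Y$. By (a) we have
$q^2-q=(p_h^2-p_h)^\flat=0$. So $\im q$ is a vector bundle over $Y$.

\begin{proposition}\label{p-torus}
For all large $m$,
$$
 c_E(1/m)=\int_Y(\ch\im q-\ch\im R)\,\ch E_Y .
$$
\end{proposition}

\begin{proof}
A neighborhood of $X\times[0,1/2]$ embeds in $(X\times\RR)/g_h^m$. So a
partition of unity gives a $T_h^m$-invariant connection $\nabla'$ in $E$ over
$X\times\RR$ that agrees with $\nabla$ for $0\le t\le1/2$. Acting on
$T_h^m$-invariant forms, $\nabla'$ is a connection in $\mathcal L\otimes E_Y$.
Its compressions $q\nabla'q$ and $R\nabla'R$ are connections in
$\im q\otimes E_Y$ and $\im R\otimes E_Y$. Applying Lemma~\ref{l-flat}(a) to
each word in \eqref{eq-om}, we get
$$
 (q\nabla'q)^{2n}-(R\nabla'R)^{2n}=\omega_h^\flat .
$$
Now apply $\kappa\int_Y\tr$ to both sides. The left side gives the required
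integral by the Chern--Weil formula, and the right side gives $c_E(h)$ by
Lemma~\ref{l-flat}(c).
\end{proof}

\section{Computation of the analytic index}\label{s5}

Write $c(D,h)$ for $c_E(h)$ with $E=\psi(T^*_\CC M)$. This function depends only
on $\sigma(D)$. By Proposition~\ref{p-torus} and \eqref{eq-psi}, for large $m$
\begin{equation}\label{eq-c}
 c(D,1/m)=\int_Y(\ch\im q-\ch\im R)\,\Td(T^*_vW\otimes\CC).
\end{equation}

\subsection{Operators of index zero}

\begin{proposition}\label{p-zero}
If $\ind D=0$, then $c(D,1/m)=0$ for all large $m$.
\end{proposition}

\begin{proof}
1. By Lemma~\ref{l-inv} we may assume that $D(z)$ is invertible for $|z|=1$. Put
$\bD=\diag(D,1_N)$, and let $\lambda$ be a bound for the norms of
$\bD(z)^{\pm1}$. Choose $\varepsilon$ with $4\lambda^3\varepsilon<1$, take $B$
as in that lemma, and put $\bB=\diag(B,1_N)$. For $h=1/m$ with $m$ large, the
element
$$
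 \rho_h=[\bD,\oR]\,\bB
$$
is localized by Lemma~\ref{l-loc}, and its symbol is $r_h$. By
Lemma~\ref{l-flat}(b),
$$
 Q=R+\rho_h^\flat
$$
is a family of $\psi$DOs on the fibers of $W$ with symbol $q$. We claim that the
operators
\begin{equation}\label{eq-A}
 A(t,\zeta)=1+(\zeta-1)Q(t),\qquad t\in\RR/h\ZZ,\quad|\zeta|=1,
\end{equation}
are invertible in $L^2$.

2. Fix $t\in[0,h)$. The elements $\bD$, $\bB$ and $\oR$ act in the space
$$
 \mathcal H=\ell^2\bigl(\ZZ,L^2(M,\CC^{2N})\bigr)
$$
of functions on $M\times(t+h\ZZ)$. Here $(T_hw)_j=Tw_{j+1}$, and $\oR$ acts on
$w_j$ as the orthogonal projection $\oR(t+jh)$. The Fourier transform
$w\mapsto\sum z^{-j}w_j$ turns $\bD$ and $\bB$ into multiplication by $\bD(z)$
and $\bB(z)$. Thus $\bD$ is invertible in $\mathcal H$, and
$\|\bD^{\pm1}\|\le\lambda$, $\|\bB-\bD^{-1}\|\le\varepsilon$. Now write
\begin{multline}\label{eq-key}
 1+(\zeta-1)(\oR+\rho_h)\\
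 =\bD\bigl(1+(\zeta-1)\oR\bigr)\bD^{-1}
 +(\zeta-1)[\bD,\oR]\,(\bB-\bD^{-1}).
\end{multline}
The operator $1+(\zeta-1)\oR$ is unitary, so the first term on the right has an
inverse of norm at most $\lambda^2$. The second term has norm at most
$4\lambda\varepsilon<\lambda^{-2}$. Hence the operator \eqref{eq-key} is
invertible in $\mathcal H$.

3. Let $\mathcal H'\subset\mathcal H$ be the sum of the components with
$0<t+jh<1/2$. Since $\rho_h$ is localized, it maps $\mathcal H'$ to itself and
vanishes on the other components. So the operator \eqref{eq-key} preserves
$\mathcal H'$ and its orthogonal complement, and is therefore invertible in
$\mathcal H'$.

By \eqref{eq-mat}, the substitution $u_j=T^jw_j$ identifies $A(t,\zeta)$ with
the operator $1+(\zeta-1)(R+\rho_h)$ on the components $0\le j<m$. On
$\mathcal H'$ this is the operator \eqref{eq-key}. On the remaining components
it is the unitary operator $1+(\zeta-1)R$. This proves the claim.

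4. Apply \eqref{eq-AS} to the family \eqref{eq-A} over the two-dimensional torus
with coordinates $t,\zeta$. The family is invertible, so its index is zero. Its
symbol is multiplication by $\zeta$ on $\im q$ and the identity on $\ker q$. The
odd Chern character of this symbol is
$\pm\ch(\im q)\,d\zeta/(2\pi i\zeta)$. Integrating over $\zeta$, we obtain
$$
 \int_Y\ch(\im q)\,\Td(T^*_vW\otimes\CC)=0 .
$$
The invertible family $1+(\zeta-1)R$ gives the same equality for $\im R$. By
\eqref{eq-c}, $c(D,1/m)=0$.
\end{proof}

\subsection{Arbitrary elliptic operators}

\begin{proof}[Proof of Theorem~\ref{th-main}]
1. Every integer is the index of an elliptic matrix $\psi$DO on $M$. Indeed,
collapse the complement of a ball in $X$ to get a map $X\to\Sph^{2n-1}$ of
degree one, and compose it with the Bott generator $\Sph^{2n-1}\to GL_n(\CC)$.
The odd Chern character of the resulting symbol lies in the top degree and has
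integral $\pm1$. By \eqref{eq-AS} the index is $\pm1$, and integer powers of
this symbol give all other values.

2. Choose such a $\psi$DO $C$ with $\ind C=-\ind D$. Its symbol contains no
shifts. So the projection \eqref{eq-ph} for $C$ does not depend on $h$, and
$\ch_E\mathcal P$ is the usual Chern form of $\im\mathcal P\otimes E$. By
Proposition~\ref{p-cont}, \eqref{eq-psi} and \eqref{eq-AS1},
$$
 c(C,h)=c(C,0)=\ind C=-\ind D .
$$

3. The function $c$ is additive under direct sums, since so is $p_h$ up to a
permutation of coordinates. Proposition~\ref{p-zero} applied to $D\oplus C$ now
gives
\begin{equation}\label{eq-exact}
 c(D,1/m)=\ind D\quad\text{for all large }m .
\end{equation}
Let $m\to\infty$. By Proposition~\ref{p-cont} the left-hand side tends to the
integral in \eqref{eq-th}.
\end{proof}

\section{The index as a pairing with cyclic cohomology}\label{s6}

\paragraph{1. Characters of generalized cycles.}
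We recall a result of Gorokhovsky \cite[Sec.~2]{Gor}. A \emph{generalized cycle}
of degree $2n$ over a unital algebra $\mathcal A$ consists of the following
data: a unital graded algebra $\Omega$ with a homomorphism
$\mathcal A\to\Omega^0$; a graded derivation $\delta$ of degree one and an
element $\theta\in\Omega^2$ such that $\delta^2=[\theta,\cdot\,]$ and
$\delta\theta=0$; and a graded trace $I$ on $\Omega^{2n}$ with $I\circ\delta=0$.
For such data the cochains
\begin{multline}\label{eq-jlo}
 \phi_{2l}(a_0,\dots,a_{2l})\\
 =\frac{(-1)^{n-l}}{(n+l)!}\sum_{i_0+\dots+i_{2l}=n-l}
 I\bigl(a_0\theta^{i_0}\,\delta a_1\,\theta^{i_1}\cdots
 \delta a_{2l}\,\theta^{i_{2l}}\bigr),\qquad0\le l\le n,
\end{multline}
form a periodic cyclic cocycle $\phi$. Moreover, for every $\eta\in\Omega^1$ the
class of $\phi$ in $HP^{ev}(\mathcal A)$ is unchanged by the substitution
\begin{equation}\label{eq-eta}
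 \delta\mapsto\delta+[\eta,\cdot\,],\qquad
 \theta\mapsto\theta+\delta\eta+\eta^2 .
\end{equation}

Let $Z$, $E$, $\nabla$, $\delta$ and $\theta$ be as in Sec.~\ref{s2}, with $Z$
closed. Take
$$
 \mathcal A=C^\infty(Z)\rtimes\ZZ,\qquad
 \Omega=\Lambda(Z,\End E)\rtimes\ZZ,\qquad I=\int_Z\tau .
$$
The functional $I$ is a graded trace because the integral is $g$-invariant. It
vanishes on the range of $\delta$ because $\tau(\delta a)=d\tau(a)$. The class
of \eqref{eq-jlo} is the equivariant Chern character $\Ch(E)$. For
$Z=X\times\Sph^1$, the Todd class is defined in \cite{SS} by
$$
 \td(T^*_\CC M)=\Ch(\psi(T^*_\CC M))\in
 HP^{ev}(C^\infty(X\times\Sph^1)\rtimes\ZZ).
$$

\paragraph{2. The pairing.}
The pairing of $K_0(\mathcal A)$ with $HP^{ev}(\mathcal A)$ is given
by\footnote{In \cite{SS} the first term is written as $\phi_0(p-1/2)$. This
makes no difference for bundles lifted from $X$, since $\phi_0(1)$ is a multiple
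of $\int\tr\theta^n=0$.}
\begin{equation}\label{eq-pair}
 \langle[p],[\phi]\rangle=\phi_0(p)+
 \sum_{l\ge1}\frac{(-1)^l(2l)!}{l!}\,\phi_{2l}(p-1/2,p,\dots,p),
\end{equation}
where $\phi$ is extended to matrices by means of the trace.

\begin{proposition}\label{p-pair}
For every matrix projection $p$ over $\mathcal A$,
$$
 \langle[p],\Ch(E)\rangle=(2\pi i)^n\int_Z\ch_Ep .
$$
In particular, the integral is independent of $\nabla$ and depends only on the
class $[p]\in K_0(\mathcal A)$.
\end{proposition}

\begin{proof}
The extension of $\phi$ to $r\times r$ matrices is the cocycle \eqref{eq-jlo} of
the generalized cycle $\Mat_r(\Omega)$ over $\Mat_r(\mathcal A)$. Make the
substitution \eqref{eq-eta} in this cycle with $\eta=(2p-1)\delta p$. This
replaces $\nabla$ by
$$
 \nabla+\eta=p\nabla p+(1-p)\nabla(1-p),
$$
which commutes with $p$. So all terms with $l\ge1$ in \eqref{eq-pair} vanish.
The remaining term is
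$$
 \frac{(-1)^n}{n!}\,I\bigl(p(\nabla+\eta)^{2n}\bigr)
 =\frac{(-1)^n}{n!}\int_Z\tau\bigl((p\nabla p)^{2n}\bigr).
$$
It remains to compare this with \eqref{eq-top}.
\end{proof}

Theorem~\ref{th-main} and Proposition~\ref{p-pair} together give the second form
of the index formula.

\begin{theorem}[Savin--Sternin]
For every elliptic operator \eqref{eq-D},
$$
 \ind D=(2\pi i)^{-n}\langle[\sigma(D)],\td(T^*_\CC M)\rangle .
$$
\end{theorem}

\section{Remarks}\label{s7}

\paragraph{1. A formula in ordinary cohomology.}
Equalities \eqref{eq-c} and \eqref{eq-exact} hold before the passage to the
limit. Thus, for every elliptic $D$ and all large $m$,
$$
 \ind D=\int_Y(\ch\im q-\ch\im R)\,\Td(T^*_vW\otimes\CC).
$$
By \eqref{eq-ph} and \eqref{eq-mat}, the projection $q$ is written directly in
terms of $\sigma(D)$ and its inverse. In \cite{SS} a bundle over the torus is
obtained only after the reduction to a two-term operator.

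\paragraph{2. Why no condition on the diffeomorphism is needed.}
The matrices \eqref{eq-mat} contain the powers $g^j$ with $j<m$, whose
derivatives may grow exponentially with $m$. These matrices, however, are used
only for fixed $m$ and are never estimated. The limit in
Proposition~\ref{p-cont} and the estimate of \eqref{eq-key} involve a finite set
of powers of $g$ that does not depend on $m$. For this reason the proof needs
neither an invariant metric or connection nor the unitarity of $T$.

\end{document}
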